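# Recovering the total entropy production rate of partially observed Langevin oscillators from the timing of coarse-grained transitions

Claude

*Autonomous unpublished manuscript*

Waiting-time estimators bound the entropy production rate (EPR) of a partially observed Langevin system by comparing upward and downward transitions between coarse-grained states. For a model of hair-bundle oscillations they have recovered at most about 12% of the total. Here we derive a different bound from the same kind of binned trajectory. We divide the trajectory into the successive stages of a cycle and use the means and covariances of the stage durations. The bound holds for overdamped Langevin systems at any noise strength and with any number of hidden variables. For weak noise it is optimal, since it equals, to leading order, the least EPR of any system with the same means and covariances. For planar relaxation oscillators, including the hair-bundle model, we prove that it converges to the total EPR, hidden motor included, in the limit of weak noise, fine bins and separated time scales. In an explicit example it approaches the total EPR while bounds based on time irreversibility, on short-time kinetics and on the precision of the period all capture an arbitrarily small fraction.

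## 1 Introduction

The EPR measures the thermodynamic cost of keeping a living system away from equilibrium. Experiments rarely resolve all the variables that dissipate, so one looks for lower bounds that need no model of the hidden ones [1]. The auditory hair bundle is a standard test case. Its tip can be tracked, but the motors that drive it cannot [2].

One family of bounds measures the time irreversibility of the record. Martínez *et al.* introduced a Kullback–Leibler divergence (KLD) between waiting-time distributions [3]. Ghosal and Bisker applied it to the binned tip position of a hair-bundle model [4]. With seven bins, their estimate $\mathrm{EPR_{WTD}}$ was between 0.1% and 12.4% of the total, depending on the driving. Fritz and Seifert recently established bounds of this type for diffusions without observable Markovian events [5]. All these bounds vanish when the record is statistically reversible.

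A second family uses short-time correlations. The kinetic bound of Di Terlizzi, recently improved with Baiesi, works for a single coordinate [6,7]. It cannot exceed the dissipation of that coordinate, and so it misses the dissipation of the motor.

A third family uses precision. It includes the thermodynamic uncertainty relation (TUR) for first-passage times [8], bounds from dwell-time or counting fluctuations in jump networks [9,10], and the dissipation–coherence bound for oscillators [11–13]. For an oscillator, the last of these uses only the fluctuations of the whole period, which are dominated by the least precise part of the cycle.

Here we assign a cost to each part of the cycle and constrain all these costs jointly. Theorem 1 gives the resulting bound. Theorem 2 shows that no better leading-order bound can be obtained from the same data. Theorem 3 shows that it becomes exact for relaxation oscillators.

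The proof of Theorem 1 combines known tools: a Cramér–Rao argument with a rescaled mean velocity [14,15], and the information balance of a bipartite system [16,17]. The closest earlier inequalities bound the fluctuations of time averages of state variables [18] and the covariances of counting variables [19]. These do not directly cover the stages of a one-dimensional record, because the same bin is traversed in both directions and the stage is not a function of the state. We make it one by adding a virtual counter, and we bound the cost of doing so by an observable quantity. The counter is a randomized form of milestoning [20]. An automaton reading a record has also been used to bound the precision of clocks [21].

Section 2 introduces the dynamics, and Section 3 derives the bound. Section 4 studies its tightness. Section 5 compares it with earlier estimators and states its limitations. Two technical lemmas are proved in the Supplementary Information.

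## 2 Model System

We set $k_B=1$. The state $Z$ has $d$ coordinates, some of which may be angles. It follows overdamped dynamics with generator

$$L=F\cdot\nabla+\nabla\cdot D\nabla . \tag{1}$$

The drift $F$ and the diffusion matrix $D$ are smooth, and $D$ is symmetric, positive definite and bounded. The process is non-explosive and has a stationary density $\pi$. The local mean velocity and the total EPR are

$$v=F-D\nabla\ln\pi,\qquad \sigma=\int\pi\,v\cdot D^{-1}v . \tag{2}$$

We assume $\sigma<\infty$. Stationarity means $\nabla\cdot(\pi v)=0$.

The observer records only which of $N\ge3$ bins contains a smooth function $X(Z)$. The bins are separated by thresholds $x_1<\dots<x_{N-1}$, and each has positive probability. The observer does not know $d$, $F$ or $D$.

Our main example has the form

$$\mu\dot X=b(X,Y)+\sqrt{2\varepsilon\mu D_1}\,\xi_1,\qquad \dot Y=g(X,Y)+\sqrt{2\varepsilon D_2}\,\xi_2, \tag{3}$$

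with independent unit white noises. For the hair bundle [2,4], $X$ is the tip position, $Y$ is the motor position, and $\mu=\lambda_1/\lambda_2$ is the ratio of their friction coefficients. In time units with $\lambda_2=1$, we have $D_1=T$, $D_2=T_{\rm eff}$ and

$$b=-k_{gs}(\Delta-d_gP_0)-k_{sp}X,\qquad g=k_{gs}(\Delta-d_gP_0)-F_{\max}(1-s_{\rm Ca}P_0).$$

Here $\Delta=X-Y$, and $P_0=[1+A_0e^{-k_{gs}d_g\Delta/(n_cT)}]^{-1}$ is the open probability of each of the $n_c$ channels. The constants are the stiffnesses $k_{gs},k_{sp}$, the gating swing $d_g$, the gating factor $A_0$, the motor force $F_{\max}$ and the feedback strength $s_{\rm Ca}$.

The parameter $\varepsilon$ is an inverse system size. Multiplying the frictions, the stiffnesses, $F_{\max}$ and $n_c$ by $1/\varepsilon$ leaves the drift unchanged and multiplies the noise intensities by $\varepsilon$.

## 3 Coarse-graining into stages and a lower bound on the total entropy production rate

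Consider the following cyclic list of $m=2(N-2)$ target sets $A_1,\dots,A_m$:

$$\{X>x_2\},\ \dots,\ \{X>x_{N-1}\},\ \{X<x_{N-2}\},\ \dots,\ \{X<x_1\}.$$

We run a counter on the recorded trajectory. In stage $k$, it advances to stage $k+1$ (mod $m$) at rate $\kappa$ whenever $Z\in A_k$, and otherwise it waits. The observer chooses $\kappa$. For large $\kappa$, the stage durations are essentially the times between first arrivals at successive thresholds. The counter uses only the binned record and does not act on the system.

Let $\tau_i$, $i\in\mathbb Z$, be the successive stage durations. Their statistics are taken over the cycles of the stationary process, so they are periodic in $i$ with period $m$. We write $\bar\tau_k$ for their means and $\Theta=\sum_{k=1}^m\bar\tau_k$ for the mean cycle duration. Let $w_k\le\bar\tau_{k+1}$ be the mean time spent in $A_k$ during stage $k+1$, and put

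$$\Omega=\sum_{k=1}^m\big[2+\ln(\kappa w_k)\big]. \tag{4}$$

All these quantities are observable.

**Theorem 1.** *Suppose the stage durations have finite variances. There are numbers $S_1,\dots,S_m>0$, extended periodically, such that $\sum_{k=1}^m S_k\le\sigma\Theta+\Omega$ and*

$$\operatorname{Var}\Big(\sum_i c_i\tau_i\Big)\ \ge\ \sum_i\frac{2c_i^2\,\bar\tau_i^2}{S_i} \tag{5}$$

*for every finitely supported real sequence $c$. Hence, if $\Sigma_*$ is the minimum of $\sum_kS_k$ subject to (5),*

$$\boxed{\ \sigma\ \ge\ \mathrm{EPR_{stage}}:=\frac{\Sigma_*-\Omega}{\Theta}\ } \tag{6}$$

*Proof.* **Step 1: the joint steady state.** The system and the counter together form a Markov process. Let $\varphi_k(z)$ be the stationary probability of stage $k$ given $Z=z$, and define

$$a_k=\kappa\mathbf 1_{A_k},\qquad \rho_k=\Theta\pi\varphi_k,\qquad q_k=a_k\rho_k,\qquad v_k=v-D\nabla\ln\varphi_k .$$

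Then $\rho_k$ is the mean occupation density of one stage $k$, and $q_k$ is the probability density of $Z$ at its end. The stationary Fokker–Planck equation reads

$$\nabla\cdot(\rho_kv_k)=q_{k-1}-q_k. \tag{7}$$

By elliptic regularity and the maximum principle, $\varphi_k$ is positive and locally in $W^{2,p}$ for every finite $p$.

**Step 2: the cost of the counter.** Let $I_k=\Theta\int\pi\,\nabla\varphi_k\cdot D\nabla\varphi_k/\varphi_k$. Multiply (7) by $\ln(\varphi_k+\eta)$, with $\eta>0$, and integrate by parts. The term containing $v$ pairs the divergence-free field $\pi v$ with the gradient of a bounded function of $\varphi_k$, so it vanishes. We obtain

$$\Theta\int\pi\,\frac{\nabla\varphi_k\cdot D\nabla\varphi_k}{\varphi_k+\eta}=\int(q_{k-1}-q_k)\ln(\varphi_k+\eta).$$

To justify this on an unbounded space, insert a squared cutoff whose gradient is $O(1/R)$. The errors containing $v$ vanish as $R\to\infty$ because $\int\pi|v|<\infty$. The remaining error is at most $O(1/R)$ times the square root of the cut-off left side, so it vanishes too.

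Sum over $k$, apply Jensen's inequality to each density $q_k$, and use $q_k/(\varphi_k+\eta)\le\kappa\Theta\pi\mathbf 1_{A_k}$:

$$\sum_k\int q_k\ln\frac{\varphi_{k+1}+\eta}{\varphi_k+\eta}\ \le\ \sum_k\ln\Big[\kappa\Theta\int_{A_k}\pi(\varphi_{k+1}+\eta)\Big].$$

Letting $\eta\downarrow0$ gives $\sum_kI_k\le\sum_k\ln(\kappa w_k)$. Now define

$$S_k=2+\int\rho_k\,v_k\cdot D^{-1}v_k=2+\int\rho_k\,v\cdot D^{-1}v+I_k .$$

The cross term is absent because $\int\pi v\cdot\nabla\varphi_k=0$. Since $\sum_k\rho_k=\Theta\pi$, we have $\sum_kS_k\le\sigma\Theta+\Omega$.

**Step 3: one score for each stage.** Write the noise as $\sqrt{2D}\,dW$ and set

$$H_i=\frac1{\sqrt2}\int_{\text{stage }i}v_i\cdot D^{-1/2}dW+\Big(1-\int_{\text{stage }i}a_i\,dt\Big).$$

The bracket is the compensated jump that ends the stage. The $H_i$ are martingale increments over disjoint intervals. They are therefore centred and orthogonal, with

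$$\langle H_i^2\rangle=\tfrac12\int\rho_i\,v_i\cdot D^{-1}v_i+1=S_i/2 .$$

Let $\mathcal Y=\sum_jc_j\tau_j$. Let $h_i(z)$ be the expected part of $\mathcal Y$ still to be accumulated when the counter is in stage $i$ and $Z=z$. It solves $(L-a_i)h_i+a_ih_{i+1}+c_i=0$ and is locally in $W^{2,p}$.

By Itô's formula, the conditional expectation of $\mathcal Y$ changes during stage $i$ by $\nabla h_i\cdot\sqrt{2D}\,dW$ and by a compensated jump of size $h_{i+1}-h_i$. The Itô isometry and (7) then give

$$\langle\mathcal YH_i\rangle=\int\rho_iv_i\cdot\nabla h_i+\int q_i(h_{i+1}-h_i)=\int q_ih_{i+1}-\int q_{i-1}h_i=-c_i\bar\tau_i .$$

The last equality holds because the two integrals are the means of $\sum_{j>i}c_j\tau_j$ and $\sum_{j\ge i}c_j\tau_j$.

For the integration by parts, note that $\operatorname{Var}\mathcal Y<\infty$ makes $\int\rho_i\nabla h_i\cdot D\nabla h_i$ finite and $h_i$ integrable against $q_{i-1}$ and $q_i$. One may thus truncate $h_i$, insert a cutoff, and remove both by dominated convergence.

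Bessel's inequality, $\operatorname{Var}\mathcal Y\ge\sum_i\langle\mathcal YH_i\rangle^2/\langle H_i^2\rangle$, is (5). ∎

When the covariances are summable, let $C(\omega)$ be the $m\times m$ spectral matrix of the vector of stage durations, indexed by cycle number. Then (5) says

$$C(\omega)\ \succeq\ \operatorname{diag}\big(2\bar\tau_k^2/S_k\big)\quad\text{for all }\omega. \tag{8}$$

Thus $\Sigma_*$ solves a convex program. It finds the cheapest independent timing noise that fits underneath the observed fluctuations. Keeping only finitely many of the constraints still gives a valid bound.

Explicit bounds follow from the Cauchy–Schwarz inequality. For weights supported on a set $K$ of stages within one cycle,

$$\sum_{k\in K}S_k\ \ge\ \frac{2\big(\sum_{k\in K}|c_k|\bar\tau_k\big)^2}{\operatorname{Var}\big(\sum_{k\in K}c_k\tau_k\big)}, \tag{9}$$

and these bounds add over disjoint sets $K$. In particular, $\Sigma_*\ge\sum_k2\bar\tau_k^2/\operatorname{Var}\tau_k$. Constant weights over many cycles in (5) give $\Sigma_*\ge2\Theta^2/\mathcal V$, where $\mathcal V$ is the long-run variance per cycle. This is the TUR for the period.

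## 4 Effect of noise and coarse-graining on the tightness of the bound

**Weak noise.** Consider generators $L_\varepsilon=(F+\varepsilon F_1)\cdot\nabla+\varepsilon\nabla\cdot D\nabla$. We take $F_1$ bounded, and we assume that the coefficients, their derivatives and $D^{-1}$ grow at most polynomially. We call this family a *weak-noise oscillator* if two conditions hold.

- **(W1)** The flow of $F$ has a hyperbolic attracting cycle $\gamma(t)$ of period $\Theta_0$. The waveform $x(t)=X(\gamma(t))$ has one maximum and one minimum per period, and $\dot x\ne0$ elsewhere. The thresholds lie strictly inside its range.
- **(W2)** For every $p$, $\langle\operatorname{dist}(Z,\gamma)^{2p}\rangle=O(\varepsilon^p)$. The moments $\langle\tau_k^4\rangle$ grow at most as a power of $1/\varepsilon$.

Lemma 2 in the Supplementary Information derives (W2) from the deterministic phase portrait for all systems used below.

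We choose $\kappa=1/\varepsilon$, so that $\Omega\le O(\ln(1/\varepsilon))$, whereas the entropy produced per cycle is of order $1/\varepsilon$. Let $t_i$ be the times at which $\gamma$ enters the successive targets. Let $J(t)$ be the Jacobian of $F$ along $\gamma$, and let $\zeta$ solve

$$d\zeta=J\zeta\,dt+\sqrt{2D}\,dW,$$

with its transverse part in the periodic steady state. Write $\zeta_X=\nabla X\cdot\zeta$.

**Lemma 1 (linear-noise approximation).** *For a weak-noise oscillator, $\bar\tau_i\to t_i-t_{i-1}$ as $\varepsilon\to0$, and*

$$\varepsilon\sigma\Theta\to\Sigma_0:=\int_0^{\Theta_0}F\cdot D^{-1}F\,dt, \tag{10}$$

$$\frac1\varepsilon\operatorname{Var}\Big(\sum_ic_i\tau_i\Big)\to Q(c):=\operatorname{Var}\sum_i(c_{i+1}-c_i)\frac{\zeta_X(t_i)}{\dot x(t_i)}. \tag{11}$$

We write $\Sigma_*(\bar\tau,C)$ for the value of the program (8) with the limiting means and the limiting covariances divided by $\varepsilon$.

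**Optimality.** Fix the thresholds, positive numbers $\bar\tau_k$, and a continuous positive definite spectral matrix $C(\omega)$. Consider any family of systems (1), indexed by $\varepsilon$ and read with $\kappa=1/\varepsilon$. Its members need not be weak-noise oscillators, and their dimension may vary. Call the family *compatible* if its mean durations tend to $\bar\tau_k$ and each covariance, divided by $\varepsilon$, tends to the value specified by $C$.

**Theorem 2.** *Every compatible family satisfies*

$$\liminf\varepsilon\Theta\,\sigma\ \ge\ \liminf\varepsilon\Theta\,\mathrm{EPR_{stage}}\ \ge\ \Sigma_*(\bar\tau,C).$$

*There is a compatible family for which $\varepsilon\Theta\sigma\to\Sigma_*(\bar\tau,C)$.*

*Proof.* The first inequality is Theorem 1. For the second, note that $\varepsilon\Omega\le o(1)$. Take minimizers $S_k^\varepsilon$ and a subsequence along which the lower limit is attained. We may assume it is finite and that each $\varepsilon S_k^\varepsilon$ converges. Every constraint (5) passes to the limit, so the limiting vector is feasible for $(\bar\tau,C)$.

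For attainment, we let a driven phase supply the diagonal part of $C$. The rest will come from hidden modes that cost nothing at leading order.

Let $S_k$ be optimal, and put $\delta_k=2\bar\tau_k^2/S_k$. Then $R(\omega)=C(\omega)-\operatorname{diag}(\delta_k)$ is positive semidefinite. By Fejér's theorem, $R^{1/2}$ is a uniform limit of trigonometric polynomials with real matrix coefficients. Hence $R$ is approximated uniformly by the spectrum of a finite moving average $\sum_jB_j\chi_{n-j}$ of independent standard Gaussian vectors.

Write this average as $Bu_n$, where

$$u_n=Mu_{n-1}+(\chi_n,0,\dots,0)$$

and $M$ is the shift matrix. Replace $M$ by $M+\eta'I$, with $\eta'>0$ small. This changes the spectrum arbitrarily little. The new matrix is stable and has positive determinant, so it is the propagator of a smooth linear flow.

Now take a phase $\vartheta$ on a circle of length $\sum_k\bar\tau_k$, and divide the circle into consecutive arcs of lengths $\bar\tau_k$. Choose $X=x(\vartheta)$ as in (W1), entering $A_k$ at the end of arc $k$. On the space of $(\vartheta,u)$, use the drift

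$$\dot\vartheta=f:=1+\tfrac12\tanh\big(2\beta(\vartheta)\cdot u\big),\qquad \dot u=f\,G(\vartheta)u,$$

and the diffusion matrix $\varepsilon\operatorname{diag}(D_\vartheta(\vartheta),D_u(\vartheta))$. Choose the smooth periodic coefficients as follows.

- $G$ is supported in the first third of arc 1, and its propagator is $M+\eta'I$.
- $D_u=\eta''I+\frac12\alpha(\vartheta)\operatorname{diag}(I,0,\dots,0)$. Here $\alpha\ge0$ has unit integral and is supported in the second third of arc 1, and $\eta''>0$ is small.
- $\beta$ is supported in the last third of each arc. Its integral over arc $k$ is minus the $k$th row of $B$.
- $D_\vartheta$ equals $\delta_k/(2\bar\tau_k)$ on arc $k$, apart from short interpolations between arcs.

The cycle $u=0$ is attracting. Let $P(\vartheta)$ be the positive periodic solution of $P'+G^{\mathsf T}P+PG=-I$. Then $\Lambda=u\cdot Pu$ satisfies Lemma 2(a), so (W2) holds.

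By Lemma 1, the rescaled fluctuation of the duration of stage $k$ is

$$-\int_{\text{arc }k}\big(\beta\cdot\zeta_u\,dt+\sqrt{2D_\vartheta}\,dW_\vartheta\big).$$

Its two terms are independent. The spectrum of the first is arbitrarily close to $R$, and that of the second is arbitrarily close to $\operatorname{diag}(\delta_k)$.

On the cycle the drift is $(1,0)$. Hence (10) gives $\Sigma_0=\int d\vartheta/D_\vartheta$, which is arbitrarily close to $\sum_k2\bar\tau_k^2/\delta_k=\Sigma_*(\bar\tau,C)$. Letting the approximation errors decrease sufficiently slowly with $\varepsilon$ gives the required family. ∎

**Finer resolution.** For a weak-noise oscillator, let $\Sigma_\infty$ be the lower limit of $\Sigma_*(\bar\tau,C)$ as the thresholds become dense in the range of $x(t)$. Write $D_X=\nabla X\cdot D\nabla X$.

**Proposition.** *Let $\mathcal I_1,\dots,\mathcal I_n$ be disjoint closed intervals within one period, containing no turning point of $x$. Let $p_j(t)$ be a nonzero smooth vector function supported in the interior of $\mathcal I_j$, such that $\dot p_j+J^{\mathsf T}p_j$ is parallel to $\nabla X$. Then*

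$$\Sigma_\infty\ \ge\ \int_{[0,\Theta_0]\setminus\bigcup_j\mathcal I_j}\frac{\dot x^2}{D_X}\,dt+\sum_j\frac{\big(\int|p_j\cdot F|\,dt\big)^2}{\int p_j\cdot Dp_j\,dt}. \tag{12}$$

*Proof.* We apply the limiting form of (9) to disjoint sets of stages.

First consider a single short stage outside the intervals and away from the turning points. Its fluctuation is an increment of the Itô process $\zeta_X/\dot x$, whose noise intensity is $2D_X/\dot x^2$. Its variance is therefore $2D_X\bar\tau_i\dot x^{-2}(1+o(1))$, uniformly on compact sets without turning points. Thus

$$S_i\ge(\dot x^2/D_X)\,\bar\tau_i\,(1+o(1)).$$

Summing, and then shrinking the excluded neighbourhoods of the turning points, gives the first term of (12).

On $\mathcal I_j$, write $p=p_j$ and $\dot p+J^{\mathsf T}p=\ell(t)\nabla X$. Use the weights $c_i=c(t_i)$, where $c(t)=p\cdot F$. Since $\dot F=JF$ along the cycle, $\dot c=\ell\dot x$. The sum in (11) is then a Riemann sum, and it converges in mean square to

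$$\int\frac{\dot c\,\zeta_X}{\dot x}\,dt=\int(\dot p+J^{\mathsf T}p)\cdot\zeta\,dt=-\int p\cdot\sqrt{2D}\,dW .$$

The last step uses $\int d(p\cdot\zeta)=0$. Hence $Q(c)\to2\int p\cdot Dp\,dt$, while $\sum_i|c_i|\bar\tau_i\to\int|p\cdot F|\,dt$. Inequality (9) gives the $j$th term. ∎

With no intervals, (12) already recovers the whole leading-order dissipation of the observed coordinate. That is the ceiling of the kinetic bounds [6,7]. The second term gives access to the hidden variables.

**Relaxation oscillators.** Return to (3), allowing $b$ and $g$ to depend smoothly on $\mu$ and allowing an $O(\varepsilon)$ drift correction. Suppose the system is a weak-noise oscillator for each small $\mu$, and assume the following.

- **(R)** As $\mu\to0$, the cycles stay bounded and their periods converge to a positive limit. Away from finitely many instants, they converge locally uniformly, together with their velocities, to a solution of $b=0$, $\dot y=g$. Along that solution $g\ne0$ and $b_x\ne0$, and $b_y$ vanishes only finitely often.

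Subscripts on $b$ and $g$ denote partial derivatives. Condition (R) describes the usual cycle made of slow branches and fast jumps [22].

**Theorem 3.** *Under (R), with $N\to\infty$ denoting thresholds that become dense,*

$$\lim_{\mu\to0}\ \liminf_{N\to\infty}\ \liminf_{\varepsilon\to0}\ \frac{\mathrm{EPR_{stage}}}{\sigma}=1 .$$

*Proof.* The ratio never exceeds 1. By Theorem 2 and (10), it suffices to show $\Sigma_\infty/\Sigma_0\to1$. Here $D=\operatorname{diag}(D_1/\mu,D_2)$, so

$$\Sigma_0=\int\Big(\frac{\mu\dot x^2}{D_1}+\frac{g^2}{D_2}\Big)dt .$$

Fix $\eta>0$. Choose intervals $\mathcal I_j$ that avoid the exceptional instants and the zeros of $b_y$, and that omit a total time of at most $\eta$. On them the limiting velocity $\dot x=-b_yg/b_x$ is bounded and nonzero. They therefore contain no turning point for small $\mu$.

Take a smooth function $\psi_j$, independent of $\mu$ and supported inside $\mathcal I_j$, and set

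$$p_j=\Big(-\mu\,\frac{\dot\psi_j+g_y\psi_j}{b_y},\ \psi_j\Big).$$

The $y$ component of $\dot p_j+J^{\mathsf T}p_j$ is $\dot\psi_j+(b_y/\mu)p_{j,x}+g_y\psi_j=0$. Thus $p_j$ is admissible in (12). Moreover,

$$p_j\cdot F=\psi_jg+O(\mu),\qquad p_j\cdot Dp_j=D_2\psi_j^2+O(\mu).$$

Choose $\psi_j$ close in $L^2(\mathcal I_j)$ to the limit of $g$. The second term of (12) then converges to within $\eta$ of the limit of $\sum_j\int_{\mathcal I_j}g^2/D_2\,dt$.

The first term of (12) is exactly the tip contribution to $\Sigma_0$ outside the intervals, including the jumps. Two contributions remain uncounted. The tip contribution inside the intervals is $O(\mu)$. The motor contribution outside them is $O(\eta)$, because $g$ is bounded.

Hence $\limsup_{\mu\to0}(\Sigma_0-\Sigma_\infty)\le O(\eta)$. Since $\eta$ is arbitrary and $\Sigma_0$ is bounded away from zero, the claim follows. ∎

For the hair bundle,

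$$b_y=k_{gs}\Big[1-\frac{k_{gs}d_g^2}{n_cT}P_0(1-P_0)\Big],\qquad b_x=-b_y-k_{sp}.$$

So $b_y$ vanishes for at most two values of $\Delta$. On a slow branch $\dot\Delta=k_{sp}g/b_x\ne0$, so the condition on $b_y$ is automatic. The drift is a stable linear field plus a bounded one, as Lemma 2(b) requires.

Theorem 3 therefore applies whenever the deterministic hair-bundle equations have a relaxation cycle that satisfies (W1) and attracts every orbit except one repelling equilibrium. In that regime, the binned tip trajectory asymptotically certifies the whole EPR, without any knowledge of the motor or of $T_{\rm eff}$.

## 5 Discussion

None of the three families of bounds in Section 1 has the property stated in Theorem 3. The following example defeats all three at once.

Let $y$ be an angle, let $\nu(y)>0$ be smooth and even, and put $r=x-\cos y$. In (3), take $D_1=D_2=1$ and

$$b=-r-\mu\nu\sin y,\qquad g=\nu-r\sin y-\varepsilon\nu'/\nu .$$

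Substitution in (2) gives, for all $\varepsilon$ and $\mu$,

$$\pi\propto\nu^{-1}e^{-r^2/2\varepsilon},\qquad v=\nu\,(-\sin y,\,1),\qquad \sigma=\varepsilon^{-1}\big\langle\nu^2(1+\mu\sin^2y)\big\rangle ,$$

and $\nabla\cdot(\pi v)=0$. The cycle is $r=0$, and $\Lambda=r^2$ satisfies Lemma 2(a). Condition (R) holds with no jumps.

*Irreversibility.* The reflection $y\mapsto-y$ preserves $\pi$ and $D$ and reverses $v$. It maps the process to its time reversal and leaves $X$ unchanged. The record of $X$ is therefore exactly reversible. The estimators of refs. 3–5 vanish, and so does the KLD of the entire unbinned trajectory.

*Short-time kinetics.* The bounds of refs. 6 and 7 are at most the dissipation of $X$. This equals $\varepsilon^{-1}\mu\langle\nu^2\sin^2y\rangle$, which is at most $\mu\sigma$.

*Precision of the period.* For weak noise, the period TUR and the dissipation–coherence bound both give $2\Theta^2/\mathcal V$ per cycle. Here $\mathcal V/\varepsilon\to2\int p\cdot Dp\,dt$, where $p$ is the phase response curve normalized by $p\cdot F=1$ [12,13]. The Cauchy–Schwarz inequality gives $p\cdot Dp\ge1/(F\cdot D^{-1}F)$. Using $dt=dy/\nu$, the limiting fraction recovered is at most

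$$(1+\mu)\,\frac{\big(\int\nu^{-1}dy\big)^2}{\int\nu\,dy\,\int\nu^{-3}dy}.$$

If $\nu$ approximates 1 on half of the circle and $U\gg1$ on the other half, this is of order $1/U$.

Now choose $U$ large, then $\mu$ small, then fine bins and weak noise. All three fractions become arbitrarily small, while $\mathrm{EPR_{stage}}/\sigma$ becomes arbitrarily close to 1.

A simple calculation illustrates where the gain over $\mathrm{EPR_{WTD}}$ comes from. Suppose the upward and downward passage times of a bin were Gaussian, with means $\bar\tau_\uparrow,\bar\tau_\downarrow$ and a common variance $s^2$. Their KLD contribution per cycle would be $(\bar\tau_\uparrow-\bar\tau_\downarrow)^2/s^2$. Their contribution to (9) would be $2(\bar\tau_\uparrow^2+\bar\tau_\downarrow^2)/s^2$. For a mean dwell-time asymmetry factor of 1.2, the second is 122 times the first, before subtracting the offset $\Omega$. The KLD charges only for the difference between the two passages, whereas (9) charges for the precision of each.

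The results have three limitations.

1. Theorem 1 holds at finite noise, but $\Omega$ can make the bound negative near equilibrium or when too many stages are used. One should maximize over $\kappa$ and over subsets of the thresholds, and keep the larger of $\mathrm{EPR_{stage}}$ and $\mathrm{EPR_{WTD}}$. We do not claim that the new bound is larger for every system.
2. Theorems 2 and 3 are asymptotic. We have run no simulations, and we give no value for the parameters of ref. 4, where $\mu=0.28$ and the noise is finite.
3. Optimality refers to means and covariances, and higher statistics may reveal more. Exactness is proved for one hidden variable, although the bound is valid for any number.

## 6 Conclusions

The means and covariances of the stage durations of a binned trajectory bound the total EPR of an overdamped Langevin system, with no assumption on the number or dynamics of its hidden variables. For weak noise, the bound is the least dissipation compatible with these data. For planar relaxation oscillators such as the hair-bundle model, its ratio to the total EPR tends to one as the noise weakens, the bins are refined and the time scales separate. It remains effective when the observed signal has no time asymmetry.

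## Notes and references

1. U. Seifert, arXiv:2512.07772.
2. É. Roldán, J. Barral, P. Martin, J. M. R. Parrondo and F. Jülicher, *New J. Phys.*, 2021, **23**, 083013.
3. I. A. Martínez, G. Bisker, J. M. Horowitz and J. M. R. Parrondo, *Nat. Commun.*, 2019, **10**, 3542.
4. A. Ghosal and G. Bisker, arXiv:2205.14688.
5. J. H. Fritz and U. Seifert, arXiv:2603.05170.
6. I. Di Terlizzi, *Phys. Rev. Lett.*, 2025, **135**, 237101.
7. M. Baiesi and I. Di Terlizzi, arXiv:2609.39654, eqns (14) and (15).
8. T. R. Gingrich and J. M. Horowitz, *Phys. Rev. Lett.*, 2017, **119**, 170601.
9. D. J. Skinner and J. Dunkel, *Phys. Rev. Lett.*, 2021, **127**, 198101.
10. P. Pietzonka and F. Coghi, arXiv:2305.15392.
11. L. Oberreiter, U. Seifert and A. C. Barato, *Phys. Rev. E*, 2022, **106**, 014106.
12. D. Santolin and G. Falasco, *Phys. Rev. Lett.*, 2025, **135**, 057101.
13. R. Nagayama and S. Ito, arXiv:2509.06421; A. Kolchinsky, *Phys. Rev. E*, 2026, **114**, L012104.
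14. A. Dechant and S.-i. Sasa, *J. Stat. Mech.*, 2018, 063209; Y. Hasegawa and T. Van Vu, arXiv:1809.03292.
15. A. Dechant, *J. Phys. A*, 2019, **52**, 035001.
16. J. M. Horowitz and M. Esposito, *Phys. Rev. X*, 2014, **4**, 031015.
17. A. C. Barato, D. Hartich and U. Seifert, *New J. Phys.*, 2014, **16**, 103024.
18. A. Dechant, J. Garnier-Brun and S.-i. Sasa, *Phys. Rev. Lett.*, 2023, **131**, 167101.
19. N. Buschmann, U. Seifert and A. M. Maier, arXiv:2608.14276.
20. K. Blom, K. Song, E. Vouga, A. Godec and D. E. Makarov, arXiv:2310.06833.
21. *Precision of Clocks That Tick by Emitting Quanta*, arXiv:2612.43491.
22. M. Krupa and P. Szmolyan, *J. Differ. Equations*, 2001, **174**, 312.
23. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, Springer, 3rd edn, 2012, ch. 2.
24. F. W. Wilson, *Trans. Am. Math. Soc.*, 1969, **139**, 413.

# Supplementary Information

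**Proof of Lemma 1.** With $F_\varepsilon=F+\varepsilon F_1$, integration by parts in (2) gives

$$\varepsilon\sigma=\langle F_\varepsilon\cdot D^{-1}F_\varepsilon\rangle+\varepsilon\langle\nabla\cdot F_\varepsilon\rangle .$$

By (W2), every limit point of $\pi$ is an invariant measure of the flow supported on $\gamma$. It is therefore the time average over $\gamma$. The moment bounds then give $\varepsilon\sigma\to\Sigma_0/\Theta_0$.

Next, follow a stationary path over a fixed number of periods, measuring phase from the point of $\gamma$ nearest to its start. By (W2), the initial displacement divided by $\sqrt\varepsilon$ is bounded in every $L^p$. The small-noise expansion [23] gives

$$Z_t=\gamma(t)+\sqrt\varepsilon\,\zeta_t+O(\varepsilon)$$

in every $L^p$. This holds outside an exceptional event whose probability is smaller than any power of $\varepsilon$.

Outside such an event, the counter also locks to the cycle. While $X<x_1$, it runs through any remaining downward stages, and by the next maximum it is in step. Each later crossing is transversal. The recrossings and the exponential delay of mean $\varepsilon$ both take a time $O(\varepsilon)$. Hence the switches occur at

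$$t_i-\sqrt\varepsilon\,\zeta_X(t_i)/\dot x(t_i)+o(\sqrt\varepsilon),$$

with the error understood in $L^p$. Summation by parts gives the random variable in (11).

To obtain cycle averages, sum over the cycles that start in a window of length $\Theta_0$, placed $n$ periods after the start of the path. With probability $1-o(1)$ there is exactly one, and outside the exceptional event there are at most two. The exceptional event contributes $o(\varepsilon)$ to second moments. This follows from the Cauchy–Schwarz inequality and (W2), since the number of switches in the window is dominated by a Poisson variable of mean $\Theta_0/\varepsilon$.

Finally, the initial displacement along $\dot\gamma$ cancels in (11), because $\sum_i(c_{i+1}-c_i)=0$. The influence of its transverse part decays geometrically in $n$. Cycle averages do not depend on $n$, so we may let $n\to\infty$ after $\varepsilon\to0$. This proves (11) and $\bar\tau_i\to t_i-t_{i-1}$, and hence also (10). ∎

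**Lemma 2.** *Given (W1), either of the following conditions implies (W2). Here $c$ and $K$ denote positive constants.*

*(a) There is a smooth function $\Lambda$, comparable to $\operatorname{dist}(\cdot,\gamma)^2$, such that $F\cdot\nabla\Lambda\le-c\Lambda$, $|\nabla\Lambda|^2\le K(\Lambda+\Lambda^2)$ and $|\nabla^2\Lambda|\le K(1+\Lambda)$. Also, $\nabla D$ is bounded.*

*(b) $D$ is constant, $F$ is a stable linear field plus a bounded one, and $\gamma$ attracts every orbit except one hyperbolic repelling equilibrium.*

*Proof.* In case (a), for each integer $p\ge1$ and small $\varepsilon$,

$$L_\varepsilon\Lambda^p\le-c\Lambda^p+K\varepsilon\Lambda^{p-1}\le-c'\Lambda^p+K'\varepsilon^p. \tag{S1}$$

The constants may depend on $p$. Stationary averaging gives $\langle\Lambda^p\rangle=O(\varepsilon^p)$.

In case (b), the converse Lyapunov theorem [24] supplies a smooth proper function on the basin of $\gamma$. It vanishes only on $\gamma$ and decreases strictly along all other orbits in the basin. Flatten it above a sufficiently high level, and add three functions:

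- a quadratic Lyapunov function near $\gamma$;
- a constant minus a quadratic form that increases along orbits near the repeller;
- a quadratic Lyapunov function near infinity.

Extend each of the three by composing it with a monotone function, so that it is constant outside its region and is still nonincreasing along orbits. The sum $\Lambda$ satisfies (S1) outside a small ball around the repeller.

Inside that ball, $\Lambda$ has a nondegenerate maximum. The drift contributes a nonpositive quadratic term and the diffusion contributes a negative term of order $\varepsilon$, so $L_\varepsilon\Lambda^p\le-c\varepsilon$. Stationary averaging now gives

$$\langle\Lambda^p;\ \text{outside the ball}\rangle+\varepsilon\,\pi(\text{ball})=O(\varepsilon^p)$$

for every $p$. This implies the first part of (W2).

In both cases, $L_\varepsilon\Lambda\le-c\varepsilon\Lambda$ outside a fixed thin tube around $\gamma$. The time $t_{\rm hit}$ needed to reach the tube from $z$ therefore satisfies $\langle e^{c\varepsilon t_{\rm hit}}\rangle\le K(1+\Lambda(z))$. From the tube, the counter switches within two periods with probability at least $1/2$.

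Repeated trials show that the stationary waiting time $t_{\rm next}$ until the next switch has moments bounded by powers of $1/\varepsilon$. The same then holds for the stage durations, by the identity

$$\sum_k\langle\tau_k^{p+1}\rangle=(p+1)\,\Theta\,\langle t_{\rm next}^p\rangle .$$

Its case $p=1$, together with $\Theta^2\le m\sum_k\langle\tau_k^2\rangle$, gives $\Theta\le2m\langle t_{\rm next}\rangle$. Its case $p=3$ then bounds the fourth moments. ∎
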